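\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sgoldstino-less inflation down to the gauge mediation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We ask how low the supersymmetry breaking scale can be when one superfield is both the stabilizer of sgoldstino-less inflation and the goldstino of the present vacuum. In the weakly coupled completion of Argurio, Coone, Heurtier and Mariotti, the gravitino was found to be heavier than about an MeV, far above what gauge mediation alone permits. We show that inflation imposes no such bound. We first find a second branch of their own consistency conditions on which the bound fails. We then let the inflaton rescale all the masses of the hidden sector. Working at one loop and to all orders in $F/M^2$, we prove that any O'Raifeartaigh-type sector with real parameters, which stays weakly coupled and stable under renormalization group running, can drive $\alpha$-attractor inflation, provided that its sgoldstino mass obeys $m_s^2/F\gg H/M_p$. The sgoldstino is heavy and all transverse directions are stable from the plateau down to the vacuum. The allowed window of inflaton masses widens as $F$ is lowered. An explicit model, perturbative up to the unification scale, has a $21$~eV gravitino, a $2.2$~TeV gluino and an inflaton in the GeV range.
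}

\maketitle

\section{Introduction}
\label{sec:intro}

Constrained superfields have become a standard tool for building models of inflation in supergravity \cite{FKL,KL,DZ}. If the stabilizer $S$ is nilpotent, $S^2=0$ \cite{KS}, its scalar component drops out of the spectrum. One multiplet can then supply the vacuum energy during inflation and break supersymmetry afterwards, with the gravitino mass as a free parameter.

The constraint, however, only summarizes a theory in which the sgoldstino is heavy, and the fields that make it heavy have to survive inflation. The F-term of $S$ starts above $(10^{15}\,\text{GeV})^2$, whereas low-scale gauge mediation \cite{GR} needs it to end near $(10^{5}\,\text{GeV})^2$. It is not obvious that a single weakly coupled sector can cover this range.

In \cite{DHWW} the heavy fields were given a fixed mass, and the scale suppressing the sgoldstino mass operator was found to lie close to $M_p$. Argurio, Coone, Heurtier and Mariotti \cite{ACHM} made this mass depend on the inflaton and used the heavy fields as messengers. They obtained a complete model of gauge mediation, together with the bound
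\be
\label{old}
m_{3/2}\gtrsim 2\ \text{MeV}\left(\frac{m_{\tilde g}}{1\ \text{TeV}}\right)^2
\ee
in terms of the gluino mass. This is four to five orders of magnitude above the limit set by their messenger sector alone. They suggested strong coupling as a way to lower it, and did not expect an eV-scale gravitino to be within reach. We know of no later weakly coupled completion that does better.\footnote{The question does not arise if supersymmetry is broken by a separate sector, as in \cite{KLOR}, or if nilpotency is simply postulated. Other ways of tying inflation to a supersymmetry breaking sector are studied in \cite{BDHW,NS}.}

In this paper we remove the bound while staying at weak coupling, with the same light multiplets and the same K\"ahler geometry as \cite{ACHM}. We observe that the sgoldstino VEV can be small for two different reasons, and that only one of them leads to \eqref{old}. The other applies when the inflaton is lighter than the sgoldstino. It already opens a narrow window in the model of \cite{ACHM}.

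To make this window parametrically wide, we let every dimensionful parameter of the hidden sector scale with a function of the inflaton, according to its mass dimension. The hidden sector during inflation is then a magnified copy of the one in the vacuum. Our main result is that the consistency conditions for this construction put no lower limit on the supersymmetry breaking scale. The gravitino can be as light as the hidden sector itself allows. In an explicit example we find
\be
\label{new}
m_{3/2}\simeq 4.4\ \text{eV}\left(\frac{m_{\tilde g}}{1\ \text{TeV}}\right)^2 .
\ee

Several ingredients are borrowed. Inflaton-dependent heavy masses, and the basic consistency conditions, are from \cite{ACHM}. A superpotential that relaxes from large to small values as the inflaton rolls was used in \cite{HKW}. Our scaling function couples in the manner of a conformal compensator \cite{RS}. The hidden sector of our example is of the type proposed in \cite{MN}.

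In section \ref{sec:eft} we set up the effective theory and locate the origin of \eqref{old}. Section \ref{sec:model} presents the scaling mechanism in the effective theory. In section \ref{sec:uv} we pass to a general weakly coupled completion and state the main result, which is proved in appendix \ref{app:proof}. Section \ref{sec:pheno} treats the example, including the running of its couplings, with the one-loop estimates collected in appendix \ref{app:loop}. Section \ref{sec:disc} contains our conclusions.

\section{Effective field theory for sgoldstino-less inflation}
\label{sec:eft}

We set $M_p=1$ unless units are displayed. For the inflaton multiplet $\Phi$ we use the $\alpha$-attractor K\"ahler potential \cite{CKLR} with $\alpha=1/3$, as in \cite{ACHM}. It is convenient to write
\be
\Phi=iy\ ,\qquad y=\tanh z\ ,\qquad z=\frac{\varphi+i\chi}{\sqrt2}\ ,
\ee
so that
\be
\cK=-\frac12\log\frac{(1-|\Phi|^2)^2}{|1+\Phi^2|^2}=-\log\cos(2\,\text{Im}\,z)\ .
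\ee
On the trajectory $\chi=0$ we have $\cK=\cK_z=0$, and both the inflaton $\varphi$ and the sinflaton $\chi$ are canonical. The effective theory is
\be
K=\cK+|S|^2-\frac{|S|^4}{\Lambda^2}\ ,\qquad W=h(z)+f(z)S\ ,
\ee
where $f$ and $h$ are real for real $z$, and $\Lambda$ may depend on the inflaton. Primes will denote derivatives with respect to $z$.

Expanding the supergravity potential at $\chi=0$ gives
\be
\label{Vexp}
V=V_{\rm nil}+(f'h'-2fh)(S+\bar S)+(m_s^2+f'^2+h'^2-2h^2)|S|^2+\dots\ ,
\ee
with
\be
V_{\rm nil}=f^2+h'^2-3h^2\ ,\qquad m_s^2=\frac{4f^2}{\Lambda^2}\ .
\ee
Here $V_{\rm nil}$ is the potential of the nilpotent theory. The sgoldstino is displaced to
\be
\label{vev}
\langle S\rangle=-\frac{f'h'-2fh}{m_s^2+f'^2+h'^2-2h^2}\ .
\ee
Expanding instead in $\eta=\text{Im}\,z$ at $S=0$, with $e^{\cK}\simeq1+2\eta^2$, $\cK^{z\bar z}\simeq1-4\eta^2$ and $\cK_z\simeq-2i\eta$, we obtain the sinflaton mass
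\be
\label{mchi}
m_\chi^2=2f^2-f^2(\log f)''+h''^2-h'h'''-hh''-h'^2-2h^2\ .
\ee

\subsection{Consistency conditions}
\label{sec:cond}

We require the following at every point between the plateau and the vacuum.
\begin{enumerate}
\item The heavy fields that generate $\Lambda$ are not tachyonic.
\item The sgoldstino stays inside the potential well that these fields create.
\item The sgoldstino is lighter than the heavy fields, and heavier than both the Hubble rate $H$ and the inflaton multiplet.
\item The sinflaton is not tachyonic, and the potential decreases monotonically towards the vacuum.
\end{enumerate}
This list is somewhat stronger than that of \cite{ACHM}, where the sgoldstino is compared with $H$ only during inflation and need not be heavier than the inflaton. As in that work, these are conditions on the static effective potential.

\subsection{Origin of the MeV bound, and a second branch}
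\label{sec:branch}

The model of \cite{ACHM} has $N_m$ sets of messengers with Yukawa coupling $\lambda$, and
\be
f=f_0+\lambda_fy^2\ ,\qquad h=h_0+\tfrac12my^2\ ,\qquad
\Lambda^2=\frac{M_{\rm eff}^2}{\kappa}\ ,
\ee
where $M_{\rm eff}^2=M^2+g_f^2y^2$ and $\kappa=N_m\lambda^4/96\pi^2$. In their notation $m=2m_h$ and $\lambda_f=m_f/M_p$. The conditions imposed there are
\be
\label{theirs}
x\equiv\frac{\lambda f_0}{M^2}<1\ ,\quad g_f^2\geq\lambda\lambda_f\ ,\quad m\lesssim M\ ,\quad
m^2>2\lambda_ff_0\ ,\quad \sqrt2\,\lambda|S|<M_{\rm eff}\ .
\ee
At fixed superpartner masses $m_{3/2}\propto1/x$, so the issue is whether $x$ can be of order one.

Dropping Planck-suppressed terms, \eqref{vev} reads $|S|=f'h'/(m_s^2+f'^2)$. Hence
\be
\label{two}
|S|\leq\frac{h'}{f'}\qquad\text{and}\qquad|S|\leq\frac{f'h'}{m_s^2}\ ,
\ee
and it suffices for either right-hand side to be small. The first equals $m/2\lambda_f$ and requires $m<\sqrt2\lambda_fM/\lambda$. Together with $m^2>2\lambda_ff_0$ this gives
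\be
x<\frac{\lambda_f}{\lambda}\ .
\ee
Since the amplitude of perturbations fixes $\lambda_f\sim10^{-5}$, this is the bound \eqref{old}.

Now use the second inequality in \eqref{two}. Choose $g_f^2=\lambda\lambda_f/x$ and set $\tau=\lambda_fy^2/f_0$, so that $f=f_0(1+\tau)$ and $M_{\rm eff}^2=M^2(1+\tau)$. Then
\be
\frac{\sqrt2\,\lambda|S|}{M_{\rm eff}}\leq\frac{\lambda mM}{\sqrt2\,\kappa f_0}\,\frac{\tau}{(1+\tau)^{3/2}}
\leq\sqrt{\frac{2}{27}}\,\frac{\lambda mM}{\kappa f_0}\ .
\ee
All of \eqref{theirs} is therefore satisfied for $x<1$ and
\be
2\lambda_ff_0<m^2<\frac{27}{2}\,\frac{\kappa^2f_0^2}{\lambda^2M^2}\ .
\ee
This interval is non-empty when
\be
\label{second}
x>\frac{4}{27}\,\frac{\lambda^3\lambda_f}{\kappa^2}\simeq\frac{4.3\times10^{-3}}{\lambda^5}\ ,
\ee
where the number refers to the values $N_m=15$ and $\lambda_f=7.3\times10^{-6}$ of \cite{ACHM}.

Equation \eqref{second} is a \emph{lower} bound on $x$. The branch opens at $\lambda\simeq0.34$, just above the benchmark $\lambda=0.25$ of \cite{ACHM}. For $\lambda=0.5$ it covers $0.14<x<1$, while the first branch stops at $x\simeq1.5\times10^{-5}$. Other regions of the effective theory were noticed in \cite{ACHM}, but were reported not to survive in the weakly coupled completion. We see that by the criteria \eqref{theirs} one of them does.

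The window is narrow, however, and it closes at small $\lambda$. The reason is that $\lambda_f$ sets both the height of the plateau and the tachyonic contribution to the sinflaton mass. We now separate these two roles.

\section{An illustrative model}
\label{sec:model}

\subsection{Definition of the model}

We take
\be
\label{model}
u=1+t\ ,\quad t=\frac{y^2}{y_0^2}\ ,\qquad
f=f_0u^2\ ,\qquad \Lambda=\Lambda_0|u|\ ,\qquad h=h_0+\tfrac12my^2\ ,
\ee
with $y_0\ll1$. On the plateau $f$ approaches
\be
f_\infty\equiv\frac{f_0}{y_0^4}\ .
\ee
The inflationary energy thus comes from the Planck-suppressed operator $f_\infty S\Phi^4$, while the coefficient of $S\Phi^2$ is only $2\sqrt{f_0f_\infty}$ in magnitude. The vacuum energy vanishes for $h_0\simeq f_0/\sqrt3$. We shall use the abbreviations
\be
\ell^2=y_0^2+y^2=y_0^2u\ ,\qquad \omega^2=m^2+\frac{f^2}{\ell^2}\ .
\ee
The length $\ell$ is the distance in $z$ over which $u$ changes appreciably, and $\omega$ is the typical mass in the inflaton multiplet.

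\subsection{EFT validity analysis}
\label{sec:valid}

Assume $m\ll f_\infty$, $0\leq h_0\leq f_0$ and
\be
\label{lower}
m\geq\frac{3f_0}{y_0}\ .
\ee
The terms of \eqref{mchi} that involve $h$ add up to $m^2+O(m^2y^2+mh_0)$. Both corrections are small compared with $\omega^2$. Indeed $h_0\leq my_0$, and since $f^2/\ell^2\geq f_\infty^2y^6$ we have $\omega^2\geq(m^2)^{2/3}(f_\infty^2y^6)^{1/3}$. It follows that
\be
\label{small}
mh_0\leq y_0\,\omega^2\ ,\qquad m^2y^2\leq(m/f_\infty)^{2/3}\,\omega^2\ .
\ee
For the terms that involve $f$ we use
\be
(\log u)''=\frac{2(1-y^2)^2}{\ell^2}\,\frac{1-t}{1+t}-\frac{4y^2(1-y^2)}{\ell^2}\ .
\ee
Up to the corrections \eqref{small}, this gives
\be
m_\chi^2\geq m^2+\frac{f^2}{\ell^2}\left[2\ell^2+4(1-y^2)^2\,\frac{t-1}{t+1}\right].
\ee

For $t\geq2$ the bracket is at least $2y^2+\frac43(1-y^2)^2\geq\frac54$, so that $m_\chi^2\geq\omega^2$. For $t\leq2$ we use $f^2/\ell^2=f_0^2(1+t)^3/y_0^2$ and $(1-t)(1+t)^2\leq32/27$. With \eqref{lower} we find $\omega^2\leq4m^2$ and
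\be
m_\chi^2\geq m^2-\frac{128}{27}\frac{f_0^2}{y_0^2}\geq\frac{115}{243}\,m^2\ .
\ee
Along the whole trajectory, therefore,
\be
\label{chibound}
m_\chi^2\geq\frac{\omega^2}{9}\ .
\ee

The sgoldstino mass is $m_s=m_{s,0}\,u$, with $m_{s,0}=2f_0/\Lambda_0$. Since $f'h'=4f_0m\,u\,t\,(1-y^2)^2$ and $4t\leq u^2$, equation \eqref{vev} gives, for $m\ll m_{s,0}$ and up to relative corrections of order $y_0$,
\be
\frac{|\langle S\rangle|}{\Lambda}\leq\frac{m}{2m_{s,0}}\ .
\ee
The displacement is small precisely because the inflaton is lighter than the sgoldstino. Finally, $m_s$ exceeds $H$ and $f/\ell$ by a large factor if the plateau value of $\Lambda$ is sub-Planckian. Altogether we need
\be
\label{eftwindow}
\frac{3f_0}{y_0}\leq m\ll m_{s,0}\ll\Lambda_0\ll y_0^2\ .
\ee
If $f_0$ is lowered at fixed $f_\infty$ and fixed $f_0/\Lambda_0^2$, the last two conditions are unchanged, and the window for $m$ widens as $f_0^{-1/4}$.

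\subsection{$\alpha$-attractor inflation}
\label{sec:attr}

The potential is a smooth function of $y^2$ with positive slope at $y^2=1$. At large field it takes the form $V_\infty(1-c\,e^{-\sqrt2\varphi}+\dots)$ with $c>0$. At leading order in the number of e-folds $N$, the predictions are then the universal ones \cite{KLR},
\be
n_s=1-\frac2N\ ,\qquad r=\frac{4}{N^2}\ ,\qquad V_\infty=\frac{6\pi^2A_s}{N^2}\ .
\ee
For $N=55$ and $A_s=2.1\times10^{-9}$ \cite{Planck} this gives $\sqrt{V_\infty}=6.4\times10^{-6}$.

\section{UV completion and mediation of SUSY breaking}
\label{sec:uv}

The quartic K\"ahler term is an adequate description only for $x\ll1$, so we now work with the heavy fields themselves. Consider a general hidden sector of O'Raifeartaigh type, with real parameters,
\be
W_{\rm hid}=f_0S+\tfrac12(M_{ij}+\lambda_{ij}S)X_iX_j\ .
\ee
Some of the $X_i$ are messengers. The sector of \cite{KOO} used in \cite{ACHM} is of this form. We couple it to the inflaton through
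\be
\label{UV}
K=\cK+|S|^2+\sum_i|X_i|^2\ ,\qquad
W=h+fS+\tfrac12\cM_{ij}X_iX_j\ ,\qquad \cM_{ij}=vM_{ij}+\lambda_{ij}S\ ,
\ee
with $f$ and $h$ as in \eqref{model}, and $v=1+at$. Exact scaling corresponds to $a=1$. A constant $a>1$ will be useful to offset the running of the couplings.

Let $M$ and $\lambda$ be reference values for the masses and the Yukawa couplings, and define
\be
R=\frac M\lambda\ ,\qquad b=\frac{\lambda^2}{16\pi^2}\ ,\qquad x=\frac{\lambda f_0}{M^2}\ .
\ee
We call $p=(M_{ij}/M,\ \lambda_{ij}/\lambda,\ x)$ the \emph{shape} of the hidden sector.

\subsection{Integrating out the heavy fields}
\label{sec:int}

The locus $X_i=0$ is an extremum, because $K$ and $W$ contain no terms linear in $X_i$. Let $W_0=h+fS$ and $V_0$ be the superpotential and the tree-level potential on this locus. The heavy fermions have mass matrix $e^{K/2}\cM$, and the scalars have the quadratic potential
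\be
\label{heavy}
X^\dagger\left(e^K\cM^\dagger\cM+V_0+e^K|W_0|^2\right)X+\tfrac12\left(B_{ij}X_iX_j+\text{c.c.}\right),
\ee
\be
\label{Bterm}
e^{-K}B_{ij}=\overline{D_SW_0}\,(\lambda_{ij}+\bar S\cM_{ij})
+\cK^{z\bar z}\,\overline{D_zW_0}\,(\partial_z+\cK_z)\cM_{ij}-\overline W_0\,\cM_{ij}\ .
\ee
Our effective potential is $V_0$ plus the Coleman--Weinberg potential \cite{CW} of these fields, with running parameters evaluated at $\mu=M|v|$. We do not expand in $x$. As in \cite{DHWW,ACHM}, we use the flat-space formula and omit loops of the light fields and of supergravity.

Suppose for a moment that $z$ is frozen and gravity is decoupled. Then $B_{ij}=\bar f\lambda_{ij}$ and $\cM_{ij}=v(M_{ij}+R\sigma\lambda_{ij})$, where
\be
\sigma=\frac{S}{Rv}\ .
\ee
The phase of $v$ drops out of $\cM^\dagger\cM$, and that of $f$ is removed by a common rephasing of the $X_i$. In units of $M|v|$ the spectrum $\hat\cM$ is thus that of the original hidden sector, with $x$ replaced by $x|u/v|^2$. The one-loop potential is
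\be
\label{U}
V_1=b|f|^2\,U(\sigma;p)\ ,\qquad
U=\frac{1}{4x^2}\,\text{Str}\,\hat\cM^4\left(\log\hat\cM^2-\tfrac32\right),
\ee
where $p$ is the shape at the given value of $z$.

We call a shape \emph{admissible} if $U$ has a non-degenerate minimum at a real point $\sigma_*$, where all heavy scalars have positive squared masses. This says that the hidden sector, taken alone, has a locally stable vacuum. We make one assumption.

\begin{quote}
(A) Along the trajectory the running shape stays in a compact set of admissible shapes, with $\sigma_*$ varying continuously. The couplings stay perturbative, and the wave-function factors stay within a fixed factor of one.
\end{quote}
For $a=1$ and in the absence of running the shape is constant, and (A) reduces to the existence of the vacuum.

\subsection{Analysis of the allowed parameter space}
\label{sec:main}

The back-reaction of inflation on the hidden sector is measured by
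\be
\delta=\delta_1+\delta_2\ ,\qquad \delta_1=\frac{mR}{f_0}\ ,\qquad
\delta_2=\frac{R^2}{y_0^4}=\frac{f_\infty}{\lambda x}\ .
\ee

\paragraph{Main result.}
Assume (A) and $m\geq3f_0/y_0$. Suppose that $b$, $\delta/b$, $y_0$ and $m/f_\infty$ are smaller than a certain positive constant, which depends only on $a$ and on the bounds in (A). Then $h_0$ can be chosen to cancel the vacuum energy, and the following holds for every $\varphi$.
\begin{itemize}
\item[i)] The effective potential has a strict local minimum in all directions transverse to $\varphi$, located at
\be
X_i=0\ ,\qquad\chi=0\ ,\qquad S=Rv\left[\sigma_*+O(\delta/b)\right].
\ee
\item[ii)] Both real components of the sgoldstino have squared masses of order $bf^2/(Rv)^2$. These are below the heavy squared masses by a factor of order $b$. They are above $H^2$ and $\omega^2$ by a factor of at least order $b/\delta$.
\item[iii)] After the sgoldstino is integrated out, $m_\chi^2\geq\omega^2/10$.
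\item[iv)] The potential along the trajectory is $V_{\rm nil}+O(b)f^2$, with $f$ the running parameter. It is a smooth function of $y^2\in[0,1]$ with positive slope.
\end{itemize}

The proof is given in appendix \ref{app:proof}. These statements cover all the conditions of section \ref{sec:cond}, and iv) guarantees the predictions of section \ref{sec:attr}. At $\varphi=0$ we have $u=v=1$, and the hidden sector is left in its own vacuum up to the small shift in i). It therefore generates its usual soft terms, with $m_{3/2}=(f_0/\sqrt3)\,[1+O(b)]$.

Let us see what the hypotheses require. The condition $\delta_2\ll b$ reads
\be
\label{cond}
f_\infty\ll b\lambda x\ ,\qquad\text{that is}\qquad
\frac{H_{\rm inf}}{M_p}\ll\frac{m_{s,0}^2}{f_0}\ .
\ee
It involves only dimensionless parameters, and it is easiest to meet at \emph{large} $x$. The inflaton mass must lie in the window
\be
\label{window}
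\frac{3f_0}{y_0}\leq m\ll\frac{bf_0}{R}\ .
\ee
The ratio of the two ends is $b/(3y_0\sqrt{\delta_2})$. Given \eqref{cond}, it is large whenever $y_0\lesssim\sqrt b$, and it grows as $f_0^{-1/4}$. At the lower end $m/f_\infty=3y_0^3$ is automatically small.

None of these conditions bounds $f_0$ from below. Lowering $f_0$ only lengthens, logarithmically, the interval of running in (A). Conversely, no coupling to the inflaton that leaves the hidden sector in its own vacuum can give a lighter gravitino than that sector does. In this sense the result is optimal.

\section{Phenomenological analysis}
\label{sec:pheno}

It remains to exhibit a hidden sector with a very light gravitino that satisfies (A) over eleven decades of running. Following \cite{MN}, we combine a singlet O'Raifeartaigh model with minimal messengers,
\be
\label{example}
W=h+fS+\lambda SX\tilde X+Mv\,(X\tilde Y+Y\tilde X)+\sum_{j=1}^{20}(M_jv+\lambda_jS)\,Q_j\tilde Q_j\ .
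\ee
The $Q_j$ and $\tilde Q_j$ fill four copies of $\mathbf 5\oplus\bar{\mathbf 5}$. At the scale $M$ we choose
\be
\label{bench}
\begin{gathered}
\lambda=0.8\ ,\qquad\lambda_j=0.1\ ,\qquad M=\sqrt{f_0}=300\ \text{TeV}\ ,\qquad M_j=120\ \text{TeV}\ ,\\
a=3\ ,\qquad 0.1\ \text{GeV}\leq m\leq10\ \text{GeV}\ .
\end{gathered}
\ee

\subsection{No tachyons in the messenger sector}

The one-loop potential depends on the shape through $x$ and
\be
x_j=\frac{\lambda_jf_0}{M_j^2}\ ,\qquad q_j=\frac{\lambda_jM}{\lambda M_j}\ ,\qquad
\rho=\sum_j\frac{\lambda_j^2}{\lambda^2}\ .
\ee
The point \eqref{bench} saturates the inequalities
\be
\label{box}
x\leq\frac45\ ,\qquad x_j\leq\frac58\ ,\qquad q_j\leq\frac5{16}\ ,\qquad\rho\leq\frac5{16}\ .
\ee
In appendix \ref{app:loop} we show that, for every shape obeying \eqref{box}, there are no heavy tachyons in the disc $|\sigma|\leq1/4$, and
\be
\label{convex}
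\text{Hess}\,U\geq0.94\quad\text{in the disc}\ ,\qquad
\frac{\partial U}{\partial|\sigma|}\geq0.08\quad\text{on its boundary}\ .
\ee
Thus $U$ has a unique minimum in the disc, which is real by conjugation symmetry. All these shapes are admissible.

\subsection{Running couplings}
\label{sec:run}

Normalize the wave-function factors to one at $\mu=M$. With $L=\log(\mu/M)=\log v$, they obey
\be
\frac{d\log Z_S}{dL}=-\frac{2\lambda^2(1+\rho)}{16\pi^2}\ ,\quad
\frac{d\log Z_X}{dL}=-\frac{2\lambda^2}{16\pi^2}\ ,\quad
\frac{d\log Z_j}{dL}=\frac{4\sum_AC_Ag_A^2-2\lambda_j^2}{16\pi^2}\ ,
\ee
and $Z_Y=1$. Relative to their vacuum values, the shape parameters are multiplied by
\be
\label{runshape}
x:\ \frac{u^2}{v^2Z_S}\ ,\qquad x_j:\ \frac{u^2Z_j}{v^2Z_S}\ ,\qquad
q_j:\ Z_X^{1/2}\ ,\qquad\frac{\lambda_j}{\lambda}:\ \frac{Z_X}{Z_j}\ .
\ee
The plateau height is $f_\infty^2/Z_S$ with $Z_S\leq1$. Hence $f_\infty\leq6.4\times10^{-6}$, which gives $L<25$ on the whole trajectory.

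The gauge couplings start from $\alpha_A^{-1}\simeq(51,30,14)$, with one-loop coefficients $(53/5,\,5,\,1)$. They satisfy $g_A^2<1.5$ for $L\leq25$. The gauge term in $d\log Z_j/dL$ exceeds $1/16\pi^2$ and dominates over the Yukawa term, so $Z_j$ increases while $Z_X$ decreases. By \eqref{runshape}, $q_j$ and $\rho$ decrease. The remaining Yukawa coupling obeys
\be
\frac{d\lambda^{-2}}{dL}=-\frac{2(3+\rho)}{16\pi^2}\ ,
\ee
so that $\lambda^2<1.95$ throughout. These bounds imply
\be
-\frac{d\log Z_S}{dL}<0.0325\ ,\qquad\frac{d\log Z_j}{dL}<0.0535\ .
\ee
Since $u/v=\frac13+\frac23e^{-L}$, the logarithms of the first two factors in \eqref{runshape} are at most
\be
0.086\,L+2\log\left(\tfrac13+\tfrac23e^{-L}\right).
\ee
This function is convex, vanishes at $L=0$, and equals $2.15-2.197<0$ at $L=25$. It is therefore non-positive in between. The running shape never leaves \eqref{box}, and $x$ never drops below one ninth of its initial value. This establishes (A). The bound on $Z_S$ also gives $y_0=(7\text{--}8)\times10^{-6}$ and $L>24.6$ on the plateau.

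\subsection{Low-energy spectrum and gauge mediation}

The expansion parameters of section \ref{sec:main} are
\be
b=0.004\ \text{to}\ 0.013\ ,\qquad\delta_1\leq4.2\times10^{-5}\ ,\qquad\delta_2\leq10^{-5}\ ,\qquad
m/f_\infty\lesssim10^{-12}\ .
\ee
The two ends of the window \eqref{window} can be checked explicitly. At the lower end $3f_0/y_0<0.02$~GeV. At the upper end, the tadpole $2f'h'\,\text{Re}\,S$ adds to $U$ a linear term with slope
\be
\frac{2f'h'Rv}{bf^2}\leq\frac{8mR}{bf_0}\,\frac{tv}{u^3}\leq\frac{6mR}{bf_0}\leq0.062\ .
\ee
Running multiplies this by $Z_S^2Z_X^{5/2}\leq1$. The slope is smaller than the restoring force in \eqref{convex}, so the minimum stays inside the disc. The terms not displayed are suppressed by $b$ or by $\delta/b$.

From \eqref{convex} the sgoldstino masses obey $m_s^2\geq0.47\,b\lambda xf$, in terms of running parameters. In the vacuum this gives $m_s>10$~TeV. On the plateau $\lambda^3>2$ and $x>0.088$, so that $m_s>15H$.

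In the vacuum $-1/4<\sigma_*<0$, and the messenger mass $m_Q$ lies between $110$ and $120$~TeV. The gluino mass is \cite{Martin}
\be
m_{\tilde g}=4\,\frac{\alpha_s}{4\pi}\,\frac{\lambda_jf_0}{m_Q}\,
G\!\left(\frac{\lambda_jf_0}{m_Q^2}\right),
\ee
with $G$ given in \eqref{G}. For $\alpha_s=0.08$ we obtain
\be
m_{\tilde g}=(2.2\pm0.2)\ \text{TeV}\ ,\qquad m_{3/2}=\frac{f_0}{\sqrt3M_p}=21\ \text{eV}\ .
\ee
For the same gluino mass, \eqref{old} requires about $10$~MeV. Of the gain of $5\times10^5$, a factor of about $3\times10^4$ comes from removing the inflationary bound, and the rest from the more efficient messenger sector.\footnote{The vacuum is metastable, as usual in this type of mediation \cite{MN,HNSS}. The order-of-magnitude estimate $2\pi^2(m_Q/\lambda_j)^4/f_0^2$ for the bounce action gives a few thousand.} Rescaling all hidden sector masses by a common factor leads to \eqref{new}, up to the slow variation of $\alpha_s$.

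\paragraph{Further remarks}
We have imposed only the gluino limit of $2$~TeV used in \cite{ACHM}. The Higgs mass and direct searches favour a heavier spectrum. Raising all hidden sector masses by a factor of five gives a gluino near $10$~TeV and a gravitino near $0.5$~keV. In addition, a thermalized and undiluted gravitino must be lighter than $4.7$~eV, which is very hard to achieve with perturbative messengers \cite{Osato,IY,LS}. The example therefore needs a low reheating temperature or late entropy production. These constraints apply to the hidden sector whatever drives inflation.

We have not worked out the history after inflation. The parity $z\to-z$ of \eqref{UV} must be broken, or shared with matter fields, for the inflaton to decay. Moreover, the first passages through $\varphi=0$ are not adiabatic and will produce heavy particles \cite{KLS}. This also happens in the model of \cite{ACHM}, and static conditions do not describe it. In particular, we do not show that the evolution ends in the metastable vacuum. Finally, the hierarchies among the superpotential couplings are protected by non-renormalization, but we do not explain them.

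\section{Discussion}
\label{sec:disc}

We have shown that the consistency conditions of sgoldstino-less inflation do not bound the supersymmetry breaking scale from below, even at weak coupling. The MeV bound belongs to one branch of one model. On that branch the sgoldstino is held by the tree-level mass $f'^2$ over part of the trajectory. On the branch studied here the radiative mass dominates everywhere, which is the regime that a nilpotent superfield is meant to describe.

The relevant quantity turns out to be the dimensionless ratio $m_s^2/f$, which must exceed $H/M_p$. It is largest when the heavy fields are as light as stability allows. Low-scale mediation is thus the most favourable case, once the heavy masses are made to follow $\sqrt f$ along the trajectory.

The price is paid in the inflaton sector. In our construction the inflaton multiplet is lighter than the sgoldstino, and for the lowest supersymmetry breaking scales it lies below the weak scale. Its decays and the resulting gravitino abundance are the natural next things to compute.

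\appendix

\section{Analysis of the sgoldstino VEV and transverse stability}
\label{app:proof}

Here we prove the result of section \ref{sec:main}. We let $h_0\in[0,f_0]$, and keep $\sigma$ in a small disc around $\sigma_*$. By (A), the radius can be chosen uniformly so that, in the disc, the Hessian of $U$ and the heavy spectrum $\hat\cM^2$ are bounded below by positive constants. All implied constants depend only on $a$ and on the bounds in (A).

\paragraph{Power counting.}
Fix a real point $z_0$ and consider the complex disc $|z-z_0|\leq\ell/(10a)$, with $\ell=\ell(z_0)$. There $|y|\leq1$ and $|y'|\leq2$, so $y^2$ differs from $y(z_0)^2$ by at most $0.44\,\ell^2/a$. It follows that $y=O(\ell)$, and that $|u|$ and $|v|$ are comparable to $u(z_0)$. By Cauchy's estimates, each $z$-derivative of the holomorphic functions below costs at most a factor $O(1/\ell)$. The same is true of $\cK$, which is smooth, because $\ell\leq\sqrt2$.

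Define
\be
\epsilon_S=\frac{R\ell}{y_0^2}\ ,\qquad\epsilon_h=\frac{m\ell}{f_0u^2}\ ,
\qquad\text{so that}\qquad
\epsilon_S^2\leq2\delta_2\ ,\quad\epsilon_S\epsilon_h=\frac{\delta_1}{u}\leq\delta_1\ .
\ee
Write $D=\partial_z+\cK_z$. Using $Ru=\ell\,\epsilon_S$ and $h_0\leq m\ell$, we have
\be
\label{count}
S\ ,\ \frac{S\,Df}{f}\ ,\ \frac{\cM}{\lambda}\ ,\ \frac{D\cM}{\lambda}\ ,\ \frac{f}{Mv}=O(\epsilon_S)\ ,
\qquad\frac hf\ ,\ \frac{Dh}{f}=O(\epsilon_h)\ .
\ee
The number $\epsilon_h$ need not be small.

The exact tree-level potential is
\be
\frac{V_0}{|f|^2}=e^{\cK+|S|^2}\left\{\left|1+\bar S\left(\frac hf+S\right)\right|^2
+\cK^{z\bar z}\left|\frac{Dh}{f}+\frac{S\,Df}{f}\right|^2-3\left|\frac hf+S\right|^2\right\}.
\ee
Every $S$-dependent term is bounded by a product of factors $\epsilon_S^2$ and $\epsilon_S\epsilon_h$. Hence $V_0=V_0|_{S=0}+|f|^2O(\delta)$.

Inserting \eqref{count} in \eqref{heavy} and \eqref{Bterm} gives, in the same way,
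\be
B_{ij}=e^{\cK}\bar f\left[\lambda_{ij}+\lambda\,O(\delta)\right],\qquad
\frac{V_0+e^K|W_0|^2}{M^2|v|^2}=O(\epsilon_S^2+\epsilon_S^2\epsilon_h^2)=O(\delta)\ .
\ee
In units of $e^{\cK}M^2|v|^2$, the heavy mass matrices are thus within $O(\delta)$ of those used in \eqref{U}. They are positive for small $\delta$, and the Coleman--Weinberg potential depends smoothly on them. We conclude that
\be
\label{master}
V=V_0|_{S=0}+|f|^2\left[b\,\tilde U(\sigma,z)+E(\sigma,z)\right].
\ee
Here $\tilde U$ equals $U(\sigma;p)$ for real $z$, and
\be
\label{derivs}
\partial_\sigma^k\partial_z^n\tilde U=O(\ell^{-n})\ ,\qquad
\partial_\sigma^k\partial_z^nE=O(\delta\,\ell^{-n})\ ,\qquad k+n\leq2\ ,
\ee
where the derivatives may be holomorphic or antiholomorphic.

Running multiplies each term by a bounded function of $\log|v|$ with bounded derivatives. Since $\partial_z^n\log|v|=O(\ell^{-n})$, the estimates \eqref{derivs} are unaffected. In the tree-level term $|f|^2$ this function is $1/Z_S$, whose logarithmic derivatives are $O(b)$. Its effect is to replace $f$ by the running parameter, up to terms $O(b)f^2/\ell^n$ in the $n$-th derivative. The bound \eqref{chibound} survives, because $Z_S=1+O(b)$ for $t\leq2$, and for $t\geq2$ the argument does not depend on the normalization of $f$.

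\paragraph{The minimum and the masses.}
Write $\sigma=\sigma_1+i\sigma_2$ and $\eta=\text{Im}\,z$. The parameters are real, so $V$ is invariant under $(\sigma_2,\eta)\to(-\sigma_2,-\eta)$. The first derivatives in these two directions therefore vanish at $\sigma_2=\eta=0$, and so does their mixing with $\sigma_1$. The remaining equation is
\be
\partial_{\sigma_1}U=-\partial_{\sigma_1}E/b=O(\delta/b)\ .
\ee
As $U$ is uniformly convex in the disc, for small $\delta/b$ there is a unique solution, $\sigma_1=\sigma_*+O(\delta/b)$. It depends smoothly on $\varphi$.

At this point \eqref{master}, \eqref{derivs} and \eqref{chibound} give
\be
V_{\sigma_i\sigma_j}=bf^2\left[U_{ij}+O(\delta/b)\right],\qquad
V_{\sigma_2\eta}=O(b)\frac{f^2}{\ell}\ ,\qquad
\frac12V_{\eta\eta}\geq\frac{\omega^2}{9}-o(1)\,\omega^2\ .
\ee
The $o(1)$ term collects \eqref{small} and the loop contribution $O(b)f^2/\ell^2\leq O(b)\,\omega^2$. Integrating out $\sigma_2$ lowers $V_{\eta\eta}$ by
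\be
\frac{V_{\sigma_2\eta}^2}{V_{\sigma_2\sigma_2}}=O(b)\,\frac{f^2}{\ell^2}\ .
\ee
Thus $m_\chi^2\geq\omega^2/10$ when the expansion parameters are small enough. The transverse Hessian is positive, which proves i) and iii).

Since $S=Rv\sigma$, the sgoldstino squared masses are of order $bf^2/(Rv)^2$, which is of order $bx^2M^2v^2$. Moreover $H^2=V/3=O(\omega^2)$, and
\be
\frac{\omega^2R^2v^2}{bf^2}\leq\frac{a^2}{b}\left(\delta_1^2+2\delta_2\right).
\ee
This proves ii). The motion of $S$ corrects the inflaton kinetic term only by $|dS/dz|^2=O(\delta_2)$.

\paragraph{The potential along the trajectory.}
Equation \eqref{master} gives $V=V_{\rm nil}+O(b)f^2$. For real $z$, derivatives with respect to $z$ occur in $V$ only in pairs. Each pair produces the factor $4w(1-w)^2$, where $w=y^2$, and $f$, $h$, $v$ are polynomials in $w$. The potential is therefore smooth in $w\in[0,1]$. The above counting applies again, with each $w$-derivative costing $O(1/\ell^2)$.

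Because $V$ is stationary in $\sigma$, only the explicit dependence on $w$ contributes to the slope. With $V_{\rm nil}=f^2+m^2w(1-w)^2-3(h_0+mw/2)^2$ we find
\be
\frac{dV}{dw}=\frac{4f^2}{\ell^2}\left[1+O(b)\right]+m^2+O(m^2w+mh_0)\ .
\ee
This is positive by \eqref{small}, which proves iv).

Finally, the vacuum energy $f_0^2\,[1+O(b)]-3h_0^2$ is continuous in $h_0$ and changes sign on $[0,f_0]$. It vanishes at $h_0=(f_0/\sqrt3)\,[1+O(b)]$.

\section{One-loop potential of the explicit model}
\label{app:loop}

We derive \eqref{convex} from the momentum integral form of the Coleman--Weinberg potential (compare \cite{Shih}). Suppose that a set of fields has supersymmetric mass matrix $\cM$, and that a single pair among them has a B-term $B$. The ratio of bosonic to fermionic determinants at Euclidean momentum squared $k$ is $1-B^2/\Delta^2$, where $1/\Delta$ is the corresponding diagonal entry of $(k+\cM^\dagger\cM)^{-1}$. Thus
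\be
V_1=\frac{1}{16\pi^2}\int_0^\infty k\,dk\,\log\left(1-\frac{B^2}{\Delta^2}\right),
\ee
up to a divergence that does not depend on $S$. There is no tachyon if $\Delta>|B|$ for all $k\geq0$. We write $U=U_O+\sum_jU_j$.

\paragraph{O'Raifeartaigh fields.}
In units of $Mv$ we have $B=x$ and
\be
\Delta=k+1+\frac{k|\sigma|^2}{k+1}\ .
\ee
There are no tachyons for $x<1$. Denoting by a dot the derivative with respect to $|\sigma|^2$,
\be
\dot U_O=\int_0^\infty\frac{2k^2\,dk}{(k+1)\,\Delta\,(\Delta^2-x^2)}
\geq\frac23\left(1+\frac{|\sigma|^2}{4}\right)^{-3},
\ee
where we used $\Delta\leq(k+1)(1+|\sigma|^2/4)$. A second derivative multiplies the integrand by minus
\be
\frac{k}{k+1}\left(\frac1\Delta+\frac{2\Delta}{\Delta^2-x^2}\right)\leq\frac14+\frac{2}{k+2}\leq\frac54\ ,
\ee
so that $|\ddot U_O|\leq\frac54\dot U_O$. The eigenvalues of the Hessian in the $\sigma$ plane are $2\dot U_O$ and $2\dot U_O+4|\sigma|^2\ddot U_O$. For $|\sigma|\leq1/4$ it follows that
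\be
\label{UO}
\text{Hess}\,U_O\geq\frac43\left(\frac{64}{65}\right)^3\frac{27}{32}>1.07\ ,\qquad
\left.\frac{\partial U_O}{\partial|\sigma|}\right|_{|\sigma|=1/4}\geq\frac13\left(\frac{64}{65}\right)^3>0.318\ .
\ee

\paragraph{Messengers.}
In units of $M_jv$ we have $B=x_j$ and $\Delta=k+n_j^2$, with $n_j=|1+q_j\sigma|$. Set $\xi_j=x_j/n_j^2$. Expanding the logarithm and integrating term by term,
\be
\frac{\partial U_j}{\partial n_j}=\frac{2\lambda_j^2}{\lambda^2}\,\frac{G(\xi_j)}{n_j}\ ,\qquad
\frac{\partial^2U_j}{\partial n_j^2}=-\frac{2\lambda_j^2}{\lambda^2}\,\frac{\tilde G(\xi_j)}{n_j^2}\ ,
\ee
where
\be
\label{G}
G(\xi)=\sum_{n\geq0}\frac{\xi^{2n}}{(n+1)(2n+1)}
=\frac{(1+\xi)\log(1+\xi)+(1-\xi)\log(1-\xi)}{\xi^2}\ ,
\ee
\be
\tilde G(\xi)=G+2\xi\frac{dG}{d\xi}=\frac2\xi\log\frac{1+\xi}{1-\xi}-3G(\xi)\ .
\ee
Both functions are increasing. Under \eqref{box} and for $|\sigma|\leq1/4$ we have $n_j\geq59/64$ and $\xi_j<0.736$. The messengers are therefore not tachyonic, and $G<1.12$, $\tilde G<1.77$. The Hessian of $U_j$ is positive in the direction tangent to the circles of constant $n_j$. Hence
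\be
\Big|\nabla\sum_jU_j\Big|\leq2\left(\frac5{16}\right)^2\frac{64}{59}\times1.12<0.238\ ,
\ee
\be
\text{Hess}\sum_jU_j\geq-2\left(\frac5{16}\right)^3\left(\frac{64}{59}\right)^2\times1.77>-0.13\ .
\ee
Combining these bounds with \eqref{UO} gives \eqref{convex}. The minimum lies at negative $\sigma$, because $\partial U/\partial\sigma_1>0$ at the origin.

\end{document}
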